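\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\textup{id}}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Automatic norm-continuity of convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lindsay and Skalski says that weak continuity implies
norm-continuity for convolution semigroups of states on a $C^*$-bialgebra of
discrete type. We prove it by evaluating the states at a single projection.
The proof needs no semigroup theory and makes no use of the coproduct. The same
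calculation extends the theorem to semigroups of functionals satisfying
$\limsup_{t\to0^+}\|\la_t\|<2$, and the constant $2$ is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

A probability measure $\mu$ on a discrete group lies at distance
$2(1-\mu(\{e\}))$ from the point mass at the identity. For a convolution
semigroup of such measures, continuity in norm is therefore decided by a single
scalar function of time.

The noncommutative counterparts of these semigroups are convolution semigroups
of states on $C^*$-bialgebras of discrete type. Lindsay and Skalski proved that
these are norm-continuous whenever they are weakly continuous (\cite{LS},
Theorem~4.2). Their proof passes to an operator semigroup on the multiplier
algebra. It establishes strong continuity there by means of Tomiyama's slice
maps for non-normal functionals, and then uses the density of the domain of the
generator to show that the generator is bounded. As they note, a theorem of
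Elliott (\cite{Ell}) can replace the last step.

Here we show that the classical distance formula holds unchanged, and that
nothing else is needed. If $\Omega$ is the support projection of the counit
$\epsilon$, then
\[
\|\la_t-\epsilon\|=2\big(1-\la_t(\Omega)\big),
\]
and the right-hand side tends to $0$ because $\Omega$ belongs to the algebra.
Section~\ref{states} contains the whole proof, starting from the definitions.

The underlying principle, that pointwise convergence of states on an atomic
algebra improves to norm convergence, goes back to Scheff\'e (\cite{Sch}) and
Dell'Antonio (\cite{DA}). Fendler and Leinert showed that the weak$^*$ and norm
topologies agree on the state space of a separable $C^*$-algebra exactly when
its spectrum is discrete (\cite{FL}); this implies the separable case of the
theorem. The work closest to ours concerns Property (T). Kyed (\cite{Kye}), and
in greater generality Daws, Skalski and Viselter (\cite{DSV}), used Kazhdan
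pairs to characterise it by the norm convergence of all nets of states which
converge pointwise to the counit. The latter result implies the theorem for
discrete quantum groups, since their duals are compact and so have Property (T).
Arano treats the same convergence condition for a character of a $C^*$-algebra
(\cite{Ara}). In this language $\Omega$ is a Kazhdan projection. We claim no
novelty for the principle, or for the elementary norm identity through which we
obtain it. Our point is that this identity replaces the entire proof
in~\cite{LS}, with no assumption of separability or of a quantum group
structure.

The identity does not require positivity. In Section~\ref{functionals} we use
this to determine which weakly continuous convolution semigroups of functionals
are norm-continuous. In Section~\ref{cases} we show that the criterion is sharp,
and shorten the application to compact groups given in~\cite{LS}.

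\section{Preliminaries}\label{prelim}

Our terminology is that of~\cite{LS}. We write $\otimes$ for the minimal tensor
product and $M(\,\cdot\,)$ for multiplier algebras. A \emph{state} is a positive
functional of norm one, and a \emph{character} is a nonzero $*$-homomorphism
into $\C$.

A \emph{$C^*$-bialgebra} consists of a $C^*$-algebra $\B$, a coassociative
nondegenerate $*$-homomorphism $\Delta:\B\to M(\B\otimes\B)$, and a character
$\epsilon$ for which
$(\id\otimes\epsilon)\Delta=(\epsilon\otimes\id)\Delta=\id$. Maps are extended
strictly to multiplier algebras before being composed. The product
$\la\star\mu:=(\la\otimes\mu)\Delta$ makes $\B^*$ a Banach algebra with identity
$\epsilon$. One says that $\B$ is of \emph{discrete type} when its underlying
$C^*$-algebra is the $c_0$-direct sum of a family, of any cardinality, of full
matrix algebras.

\begin{defn}
A family $(\la_t)_{t\geq0}$ in $\B^*$ with $\la_0=\epsilon$ and
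$\la_{s+t}=\la_s\star\la_t$ for all $s,t\geq0$ is called a \emph{convolution
semigroup}. \emph{Weak continuity} means that $\la_t(a)\to\epsilon(a)$ as
$t\to0^+$, for each $a\in\B$. \emph{Norm-continuity} means that
$\|\la_t-\epsilon\|\to0$ as $t\to0^+$.
\end{defn}

One general fact is required in Section~\ref{functionals}, though not for the
main theorem. It is the classical zero-one law for semigroups; the proof below
is usually attributed to Coulhon.

\begin{prop}\label{zeroone}
Let $(x_t)_{t>0}$ be elements of a unital Banach algebra such that
$x_{2t}=x_t^2$ for all $t>0$, and set $\ell:=\limsup_{t\to0^+}\|x_t-1\|$.
If $\ell<1$ then $\ell=0$.
\end{prop}

\begin{proof}
The identity $2(x_t-1)=(x_{2t}-1)-(x_t-1)^2$ gives $2\ell\leq\ell+\ell^2$, that
is, $\ell(1-\ell)\leq0$.
\end{proof}

\section{Convolution semigroups of states on $C^*$-bialgebras of discrete type}
\label{states}

\emph{From now on $\B$ denotes a $C^*$-bialgebra of discrete type.}
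Its matrix summands span a dense subspace, so $\epsilon$ is nonzero on one of
them. That summand is simple, so $\epsilon$ maps it isomorphically onto $\C$.
Let $\Omega$ be its unit, and let $\B_0$ be the $c_0$-direct sum of the other
summands. Then $\epsilon(\Omega)=1$, and $\epsilon(b)=\epsilon(b\Omega)=0$ for
$b\in\B_0$. Thus, as in~\cite{LS},
\begin{equation}\label{split}
\B=\C\Omega\oplus\B_0,\qquad \epsilon(\alpha\Omega+b)=\alpha
\quad(\alpha\in\C,\ b\in\B_0).
\end{equation}

\begin{lem}\label{distance}
For every $\mu\in\B^*$,
\[
\|\mu-\epsilon\|=|\mu(\Omega)-1|+\|\mu\|-|\mu(\Omega)|.
\]
\end{lem}

\begin{proof}
Since $\|\alpha\Omega+b\|=\max\{|\alpha|,\|b\|\}$, the dual norm is given by
\[
\|\nu\|=|\nu(\Omega)|+\big\|\nu|_{\B_0}\big\|,\qquad\nu\in\B^*.
\]
Apply this to $\mu-\epsilon$ and to $\mu$, which agree on $\B_0$, and subtract.
\end{proof}

\begin{thm}[\cite{LS}, Theorem 4.2]\label{main}
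On a $C^*$-bialgebra of discrete type, every weakly continuous convolution
semigroup of states $(\la_t)_{t\geq0}$ is norm-continuous.
\end{thm}

\begin{proof}
We have $\|\la_t\|=1$ and $0\leq\la_t(\Omega)\leq1$. Hence, by
Lemma~\ref{distance} and weak continuity,
\[
\|\la_t-\epsilon\|=2\big(1-\la_t(\Omega)\big)
\longrightarrow 2\big(1-\epsilon(\Omega)\big)=0
\quad\text{as }t\to0^+.\qedhere
\]
\end{proof}

\begin{rems}
The proof uses neither the coproduct nor the semigroup law. It therefore also
covers the $C^*$-hyperbialgebras of discrete type mentioned in~\cite{LS}, whose
coproducts need not be multiplicative. Nor does it use the structure of $\B_0$,
so it applies whenever the counit splits off as in~\eqref{split}.

The intermediate result of Lindsay and Skalski, that the maps
$(\id\otimes\la_t)\Delta$ form a strongly continuous semigroup on $M(\B)$
(\cite{LS}, Lemma~4.1), is now a consequence of the theorem. Indeed
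$(\id\otimes(\la_t-\epsilon))\Delta$ has norm at most $\|\la_t-\epsilon\|$.
\end{rems}

\section{Convolution semigroups of functionals on $C^*$-bialgebras of discrete
type}\label{functionals}

With the help of the semigroup law, the assumption that each $\la_t$ is a state
can be relaxed to a bound on norms.

\begin{thm}\label{two}
For a weakly continuous convolution semigroup $(\la_t)_{t\geq0}$ in $\B^*$, the
following are equivalent:
\begin{enumerate}
\item[(i)] $(\la_t)_{t\geq0}$ is norm-continuous;
\item[(ii)] $\limsup_{t\to0^+}\|\la_t\|<2$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\la_t(\Omega)\to1$, Lemma~\ref{distance} gives
\[
\ell:=\limsup_{t\to0^+}\|\la_t-\epsilon\|=\limsup_{t\to0^+}\|\la_t\|-1.
\]
Thus (i) says that $\ell=0$, and (ii) says that $\ell<1$. These are equivalent
by Proposition~\ref{zeroone}, applied in $(\B^*,\star)$.
\end{proof}

\section{Commutative and cocommutative examples}\label{cases}

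First let $\B=c_0(\Z)$, with $\Delta(F)(m,n)=F(m+n)$ and $\epsilon(F)=F(0)$.
Then $\B^*$ is the convolution algebra $\ell^1(\Z)$, and $\epsilon=\delta_0$.
The familiar kernels of fractional differences show that the inequality in
Theorem~\ref{two} must be strict.

\begin{prop}\label{sharp}
The expansions
\[
(1-z)^t=\sum_{n\geq0}\la_t(n)z^n,\qquad |z|<1,\ t\geq0,
\]
with $\la_t(n):=0$ for $n<0$, define a weakly continuous convolution semigroup
of functionals on $c_0(\Z)$. It satisfies $\|\la_t\|=2$ and
$\|\la_t-\epsilon\|=1$ for $0<t\leq1$.
\end{prop}

\begin{proof}
Let $0<t\leq1$. Then $\la_t(0)=1$ and, by the binomial series,
\begin{equation}\label{binom}
\la_t(n)=-\frac tn\prod_{k=1}^{n-1}\Big(1-\frac tk\Big)\in[-t,0],
\qquad n\geq1.
\end{equation}
Letting $z$ increase to $1$ gives $\sum_{n\geq1}|\la_t(n)|=1$, by monotone
convergence, and both norm identities follow. Multiplication of power series
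shows that $\la_{s+t}=\la_s\star\la_t$ for all $s,t\geq0$. In particular
$\la_t\in\ell^1(\Z)$ for $t>1$ too. Finally, as $t\to0^+$, the sequences $\la_t$
stay bounded in $\ell^1(\Z)$ and, by~\eqref{binom}, tend to $\delta_0$ in each
coordinate. Hence they converge to $\epsilon$ pointwise on $c_0(\Z)$.
\end{proof}

Now let $G$ be a compact group with normalised Haar measure, and let
$\B=C^*(G)$, which is of discrete type by the Peter--Weyl theorem. The formula
\[
\omega(F)=\int_G F\phi,\qquad F\in L^1(G),
\]
sets up a bijection between positive functionals $\omega$ on $\B$ and continuous
positive-definite functions $\phi$ on $G$ (\cite{Ped}, Section~7.1). The counit
corresponds to $\phi=1$. The projection $\Omega$ is the constant function
$1\in L^1(G)$, since $F*1=\epsilon(F)1$ for all $F\in L^1(G)$.

Lindsay and Skalski derive the following theorem of Guichardet from
Theorem~\ref{main} together with a structure theorem for bounded generating
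functionals. It can be read off directly from the splitting~\eqref{split}.

\begin{thm}[\cite{Gui}, Theorem 4.1]
Let $\psi:G\to\C$ be continuous, with $\psi(e)=0$ and
$\psi(g^{-1})=\overline{\psi(g)}$ for all $g\in G$. Suppose that
$\sum_{i,j}\overline{z_i}z_j\psi(g_i^{-1}g_j)\geq0$ for all finite families
$g_i\in G$ and $z_i\in\C$ with $\sum_iz_i=0$. Then $\psi=\phi-\phi(e)$ for a
continuous positive-definite function $\phi$.
\end{thm}

\begin{proof}
Let $t>0$. By Schoenberg's theorem, the hypotheses imply that $e^{t\psi}$ is
positive-definite (\cite{PS}, Lemma~1.7). Let $\la_t$ be the corresponding
positive functional. The functional $\la_t-\la_t(\Omega)\epsilon$ sends
$\alpha\Omega+b$ to $\la_t(b)$, so it is also positive. Therefore
\[
\frac1t\Big(e^{t\psi}-\int_Ge^{t\psi}\Big)
=\frac{e^{t\psi}-1}{t}-\int_G\frac{e^{t\psi}-1}{t}
\]
is positive-definite. Since $\psi$ is bounded, these functions converge
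uniformly to $\phi:=\psi-\int_G\psi$ as $t\to0^+$. Thus $\phi$ is
positive-definite, and $\phi-\phi(e)=\psi$.
\end{proof}

\end{document}
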